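# Energy cost of arrival-time distributions and a time-energy uncertainty relation for arbitrary potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known bound on the variance of the arrival time in terms of the mean energy is extended in two directions: (i) For free motion, we give the least mean energy needed to produce any prescribed arrival-time distribution. We use it to determine, up to a constant factor, the least probability of arriving outside a time window. (ii) For the crossing-state distribution we prove $\tau\langle H\rangle\ge N\hbar/15$ in every non-negative potential and at every position, where $\tau$ is the time spread and $N$ the mean number of crossings. The linear dependence on $N$ is optimal, and the free-motion constant fails in potentials even when $N=1$.

PACS: 03.65.-w

Because energy is bounded below, a quantum particle cannot arrive at a sharply defined time (see [1] for a review of arrival times). Aharonov et al. [2] inferred from measurement models that the attainable accuracy is of order $\hbar$ divided by the kinetic energy. Baute, Sala Mayato, Palao, Muga and Egusquiza [3] applied Wigner's variational method [4] to Kijowski's free-motion distribution [5], and found numerically that $\tau>\hbar/\langle H\rangle$ on the family of minimum uncertainty states. They also extended the distribution to a particle in a potential,

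$$
\Pi(t)=\sum_{\alpha=\pm}|\langle u_\alpha|e^{-iHt/\hbar}|\psi\rangle|^2,\qquad
|u_\alpha\rangle=(|\hat p|/m)^{1/2}\Theta(\alpha\hat p)|X\rangle ,\tag{1}
$$

where $|u_\alpha\rangle$ are the crossing states at the point $X$. Of the three generalizations compared in [6], only this one has the correct classical limit. It counts all crossings, so its integral need not be one. We define the mean number of crossings and the spread about any reference time $t_0$ by

$$
N=\int\Pi\,dt,\qquad \tau^2=\frac1N\int(t-t_0)^2\,\Pi\,dt .
$$

Brunetti and Fredenhagen [7] later proved the sharp relation

$$
\tau\langle H\rangle\ge 2(z/3)^{3/2}\hbar\approx1.376\,\hbar \tag{2}
$$

for normalized covariant positive operator valued measures (POVMs) with $H\ge0$. Here $-z\approx-2.338$ is the first zero of the Airy function. There are related bounds for optical phase and for entropies [8], and for absorbing detectors in terms of the energy variance [9]. Relation (2) leaves two questions open. It says nothing about the probability of arrival outside a window much wider than $\hbar/\langle H\rangle$. It also does not cover (1) in a potential, where (1) does not in general define a POVM.

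In this letter we answer both questions: (*i*) for free motion we characterize the distributions that can occur at a given mean energy, and obtain the optimal law for their tails, Eq. (8); (*ii*) for arbitrary potentials we prove an uncertainty relation with a universal constant, Eq. (14), and show that it is optimal up to that constant.

Both parts use a description of $\Pi$ by amplitudes, which we set up first. We take $\hbar=2m=1$ and $X=t_0=0$, restoring $\hbar$ in the main statements. Define the right and left half-derivatives at the origin,

$$
D_{R,L}\,\psi=\frac1{2\sqrt\pi}\int_0^\infty\frac{\psi(0)-\psi(\pm x)}{x^{3/2}}\,dx .
$$

On a plane wave they give $|p|^{1/2}e^{\mp i\pi\,\mathrm{sgn}(p)/4}$. Hence

$$
D_{R,L}\,\psi=2^{-1/2}\left(e^{\mp i\pi/4}\langle u_+|\psi\rangle+e^{\pm i\pi/4}\langle u_-|\psi\rangle\right).
$$

This transformation is unitary, so

$$
\Pi(t)=\sum_{j=R,L}|\chi_j(t)|^2,\qquad \chi_j(t)=D_j\psi(t).\tag{3}
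$$

An equivalent coordinate representation was used by Leavens [10]. For free motion,

$$
\chi_j(t)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-iEt}\eta_j(E)\,dE ,\tag{4}
$$

where $\sum_j|\eta_j|^2$ is the energy distribution. Thus $\chi_j$ belongs to the Hardy space $H^2$ of the lower half $t$-plane, and

$$
\langle H\rangle=\sum_j\mathcal E[\chi_j],\qquad
\mathcal E[\chi]=\int_0^\infty E|\eta|^2dE=\mathrm{Re}\int\bar\chi\, i\chi'\,dt .
$$

The last form is understood as a quadratic form. The same representation, with more values of $j$, holds for mixed states and for every normalized covariant POVM with $H\ge0$ [7,11]. The lower bounds of part (*i*) therefore apply to all of these.

We begin with question (*i*). Let $J(u,v)=(u-v)\ln(u/v)$, with $J(0,0)=0$ and $J(u,0)=J(0,u)=\infty$ for $u>0$. Define

$$
\mathcal I[\Pi]=\frac1{4\pi}\iint\frac{J(\Pi(t),\Pi(s))}{(t-s)^2}\,dt\,ds .
$$

*A probability density $\Pi$ is the arrival-time distribution of some free state of finite mean energy $\langle H\rangle$ if and only if*

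$$
\langle H\rangle\ge\hbar\,\mathcal I[\Pi].\tag{5}
$$

This statement is a transcription of a theorem of Carleson [12]. (The underlying inner-outer factorization was applied to number-phase statistics in [13].) The theorem says that a nonzero function $F$ in the Hardy space of the unit disk satisfies

$$
\int_{|\zeta|<1}|F'|^2\,dA\ \ge\ \frac1{8\pi}\oint\!\!\oint\frac{J(|F(\zeta)|^2,|F(\zeta')|^2)}{|\zeta-\zeta'|^2}\,|d\zeta||d\zeta'| .
$$

Equality holds when $F$ is outer, and infinite values are allowed.

Both sides are invariant under the Möbius map from the disk to the half-plane. By (4) the left side becomes $\int_0^\infty dy\int E^2e^{-2Ey}|\eta|^2dE=\mathcal E[\chi]/2$. Hence $\mathcal E[\chi]\ge\mathcal I[|\chi|^2]$, with equality for outer $\chi$. By the log-sum inequality $J$ is subadditive, and so is $\mathcal I$. Summing over $j$ gives (5).

Conversely, let $\mathcal I[\Pi]$ be finite. Choose $s$ for which $0<\Pi(s)<\infty$ and the $t$ integral converges. Where $\Pi(t)<\Pi(s)/2$ we have $J\ge\frac12\Pi(s)\ln[\Pi(s)/\Pi(t)]$. Together with the integrability of $\Pi$, this gives

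$$
\int\frac{|\ln\Pi(t)|}{1+t^2}\,dt<\infty .\tag{6}
$$

There is therefore an outer $\chi\in H^2$ with $|\chi|^2=\Pi$. Its transform $\eta$ is the energy amplitude of a free state with distribution $\Pi$ and $\langle H\rangle=\mathcal I[\Pi]$. Multiplying $\chi$ by $e^{-iE_0t}$, $E_0>0$, gives every larger mean energy. This proves the statement.

We shall also need the inequality behind (2). The operator $E-\ell\,\partial_E^2$ on $E>0$, with a Dirichlet condition at zero, has lowest eigenvalue $z\ell^{1/3}$ and eigenfunction $\mathrm{Ai}(\ell^{-1/3}E-z)$ [7]. Applied to the outer amplitude, this gives

$$
\mathcal I[P]+\ell\int t^2P\,dt\ \ge\ z\ell^{1/3}\int P\,dt\tag{7}
$$

for every integrable $P\ge0$ and every $\ell>0$.

Condition (6) is the Paley-Wiener criterion familiar from decay theory [14]. It forbids confining the arrivals to a finite window, but does not say how much probability must lie outside. Let $\varepsilon_*(r)$ be the infimum of $\varepsilon=\int_{|t-t_0|>a}\Pi\,dt$ over free states with $a\langle H\rangle\le r\hbar$. Our main result for free motion is the following.

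*There are absolute constants $C_1,C_2>0$ such that, for all $r\ge1$,*

$$
C_1\,\frac{e^{-\pi r+\pi z r^{1/3}}}{r}\ \le\ \varepsilon_*(r)\ \le\ C_2\,\frac{e^{-\pi r+\pi z r^{1/3}}}{r}.\tag{8}
$$

By scaling we take $a=1$. Since $\varepsilon_*$ is nonincreasing and at most one, it suffices to consider large $r$. We write $\int_{\rm in}$ for integration over $|t|<1$.

For the lower bound, note that $\varepsilon>0$ by (6), and define $\ell$ by

$$
\ell e^{\pi\ell}=1/\varepsilon .
$$

If $\ell<1$, then $\varepsilon>e^{-\pi}$ and there is nothing to prove. For $\ell\ge1$ we shall show that

$$
r\ge\ell+z\ell^{1/3}-29 .\tag{9}
$$

The idea is to add a small background to $\Pi$. Filling in the tails saves an energy of about $\ell$, and the filled distribution must still obey (7). Set

$$
\theta=\frac1{1+t^4/4},\qquad P_1=\theta\,\Pi,\qquad P_2=\theta/\ell,\qquad P=P_1+P_2 .
$$

We have $\int\theta=\pi$, $\int t^2\theta=2\pi$ and $t^2\theta\le1$.

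First we bound the costs of $P_1$ and $P_2$. The functions $\beta_1=(1+it-t^2/2)^{-1}$ and $\beta_2=t^2\beta_1/2$ are bounded and analytic in the lower half-plane. On the real axis $|\beta_1|^2=\theta$, $|\beta_1|^2+|\beta_2|^2=1$, and $\beta_2/\beta_1$ is real. The product rule gives

$$
\mathcal E[\beta_1\chi]+\mathcal E[\beta_2\chi]=\mathcal E[\chi]+\int|\chi|^2\,\mathrm{Re}\frac{i\beta_1'}{\beta_1}\,dt,
\qquad
\mathrm{Re}\frac{i\beta_1'}{\beta_1}=\sum_\pm\frac1{1+(t\pm1)^2}\le2 .
$$

Since $\mathcal E[\beta_2\chi]\ge0$, summing over $j$ gives $\mathcal I[P_1]\le r+2$. Also $\mathcal I[\theta]\le\mathcal E[\beta_1]\le2\pi$. Therefore

$$
\mathcal I[P_1]+\mathcal I[P_2]\le r+2+2\pi .\tag{10}
$$

Next we estimate the saving. Put $u_n=P_n(t)$, $v_n=P_n(s)$, and

$$
G(t,s)=J(u_1,v_1)+J(u_2,v_2)-J(u_1+u_2,v_1+v_2)\ge0 .
$$

Split $J(u,v)=u\ln(u/v)+v\ln(v/u)$. The second terms contribute a non-negative amount to $G$, by the log-sum inequality. The first terms contribute

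$$
\sum_{n=1,2}\left[u_n\ln\frac{v_1+v_2}{v_n}+u_n\ln\frac{u_n}{u_1+u_2}\right]
\ \ge\ u_1\ln\frac{v_2}{v_1}-(u_1+u_2)\ln2 .
$$

Using $-\ln y\ge1-y$ with $y=\Pi(s)/\varepsilon$, we find $\ln(v_2/v_1)=-\ln[\ell\Pi(s)]\ge\pi\ell+1-\Pi(s)/\varepsilon$. Hence

$$
G(t,s)\ge P_1(t)\left[\pi\ell-\Pi(s)/\varepsilon\right]-P_2(t).
$$

Because $G$ is symmetric and non-negative, we may keep only the region $|t|<1<|s|$, counted twice. We may also replace $(t-s)^{-2}$ by the smaller kernel $\kappa=\min\{(t-s)^{-2},36\}$. For $|t|<1$,

$$
2(1+t^2+t^4)\le\int_{|s|>1}\kappa\,ds\le24 .
$$

Indeed, the integral equals $2/(1-t^2)$ when $|t|\le5/6$, and is at least $6$ otherwise. The upper bound is the integral over all $s$. It follows that

$$
\mathcal I[P_1]+\mathcal I[P_2]-\mathcal I[P]\ \ge\ \ell\int_{\rm in}(1+t^2+t^4)P_1\,dt-\frac{42}\pi .\tag{11}
$$

Finally, (7) gives

$$
\mathcal I[P]\ \ge\ \int_{\rm in}(z\ell^{1/3}-\ell t^2)P_1\,dt-\ell\varepsilon-2\pi .\tag{12}
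$$

When (11) and (12) are added, the terms in $t^2$ cancel. For $\ell\ge1$ we have $\theta\,[\ell(1+t^4)+z\ell^{1/3}]\ge\ell+z\ell^{1/3}$, because $z<3$. With (10) we obtain

$$
r\ge(\ell+z\ell^{1/3})(1-\varepsilon)-\ell\varepsilon-2-4\pi-42/\pi .
$$

Since $(2\ell+z\ell^{1/3})\varepsilon\le5e^{-\pi}$, this proves (9). It implies $\ell\le r-zr^{1/3}+O(1)$, and substitution in $\varepsilon=e^{-\pi\ell}/\ell$ gives the lower bound in (8).

For the upper bound, let $\ell$ be a large parameter. Let $g$ be the time amplitude (4) of the normalized function $\mathrm{Ai}(\ell^{-1/3}E-z)$, and put $j_g=\mathrm{Re}(\bar g\,ig')$. Then $\int(j_g+\ell t^2|g|^2)\,dt=z\ell^{1/3}$. We can write $g(t)=\ell^{1/6}g_1(\ell^{1/3}t)$ with $g_1$ independent of $\ell$. The energy amplitude vanishes at $E=0$, so two integrations by parts show that $g_1$ and $g_1'$ are $O(t^{-2})$. Thus

$$
|g|^2\le\frac{C}{\ell t^4},\qquad \int t^2|g|^2dt=O(\ell^{-2/3}),\qquad\int t^2|j_g|\,dt=O(\ell^{-1/3}).
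$$

Consider the amplitude

$$
\chi=w\beta g,\qquad w=\left(\frac{1-t}{1+t}\right)^{i\ell/2},\qquad\beta=\frac{1-t^2}{(1+it)^2}.\tag{13}
$$

In the lower half-plane the argument of $(1-t)/(1+t)$ lies in $(0,\pi)$. So $w$ is bounded and analytic there, with $|w|^2=1$ inside the window and $|w|^2=e^{-\pi\ell}$ outside. Hence $\chi\in H^2$. The zeros of $\beta$ make $\chi$ continuous at $t=\pm1$, with bounded derivative. Its energy is

$$
\mathcal E[\chi]=\int|w\beta|^2\left[\left(\frac{\ell}{1-t^2}+\frac2{1+t^2}\right)|g|^2+j_g\right]dt .
$$

Since $0\le1-|w\beta|^2\le4t^2$, the last term contributes $\int j_g\,dt+O(\ell^{-1/3})$, and $n=\int_{\rm in}|\chi|^2dt=1-O(\ell^{-2/3})$. The middle term contributes at most $2$. The first term is negative outside the window. Inside, we use $(1-t^2)^{-1}=1+t^2+t^4/(1-t^2)$ and $|\beta|^2\le1-t^2$ to bound its contribution by $\ell n+\ell\int t^2|g|^2dt+2C$.

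Therefore $\mathcal E[\chi]\le\ell n+z\ell^{1/3}+O(1)$. As $\|\chi\|^2\ge n$, the normalized state has

$$
\langle H\rangle\le\ell+z\ell^{1/3}+C',\qquad \varepsilon\le C''e^{-\pi\ell}/\ell .
$$

The choice $\ell=r-zr^{1/3}-C'$ completes the proof of (8).

For comparison, the best packet with energies confined to $[0,2\langle H\rangle]$ is a prolate spheroidal function, whose tail decays at the exponential rate $e^{-2r}$ [15]. Equation (8) shows that the true rate at fixed mean energy is $e^{-\pi r}$. The Airy constant of (2) appears in its first correction.

We now turn to question (*ii*). Let $H=-\partial_x^2+V$ be defined by its quadratic form. We allow $V$ to be any non-negative locally finite measure on an open set containing $X$, with $\psi$ vanishing outside that set. This includes all locally integrable $V\ge0$, as well as delta barriers and hard walls. For a potential bounded below, energies are to be measured from $\inf V$. We use (3) as the definition of $\Pi$. It is shown below to be meaningful at each time for $\psi$ in the domain of $H$, and after smearing in time for all other states.

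*For every such potential, every $X$, and every state with $0<N<\infty$,*

$$
\tau\,\langle H\rangle\ \ge\ \frac{N\hbar}{15},\tag{14}
$$

$$
\int\Pi(t)^2\,dt\ \le\ \frac{48}{\pi\hbar}\,N\langle H\rangle .\tag{15}
$$

Relation (15) applies even if $\tau$ is infinite. By the Schwarz inequality, it shows that any set of times containing a fraction $q$ of the crossings has total length at least $(\pi/48)\,q^2N\hbar/\langle H\rangle$.

The difficulty is that $\sum_j|\eta_j|^2$ is no longer the energy distribution of the state. Near a narrow resonance it can be larger by an arbitrary factor. We show first that this enhancement is bounded on average, uniformly in $V$.

Let $\phi$ be the finite-energy solution of $(H+1)\phi=0$ on each side of the origin, with $\phi(0)=1$ and $\phi=0$ beyond the first wall. Put $m_R=-\phi'(0+)$ and $m_L=\phi'(0-)$. Let $G_0$ denote $(H+1)^{-1}$ with an additional wall at the origin. In the scalar product defined by $H+1$, the function $\phi$ is orthogonal to all functions vanishing at the origin. This gives Krein's formula,

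$$
(H+1)^{-1}=G_0+\frac{|\phi\rangle\langle\phi|}{M},\qquad M=m_R+m_L+V(\{0\}).
$$

Since $V\ge0$, the maximum principle shows that $0\le\phi\le e^{-|x|}$ and that $\phi$ is convex on each half-line. It also shows that the kernel of $G_0$ lies between zero and its value for $V=0$ with no other walls.

In particular $\|\phi\|\le1$, $m_j\ge1$, and $0\le1-\phi(\pm x)\le\min(m_{R,L}\,x,1)$ for $x>0$. Integration gives

$$
0\le D_j\phi\le2\sqrt{m_j/\pi}.
$$

Moreover $D_jG_0=-\langle a_j|$, where

$$
a_{R,L}(y)=\frac1{2\sqrt\pi}\int_0^\infty G_0(\pm x,y)\,x^{-3/2}dx\ \ge0 .
$$

Each $a_j$ is pointwise at most its free value, whose sine transform is $\sqrt{k/\pi}\,/(1+k^2)$. Thus $\|a_j\|^2\le1/(2\pi)$. We conclude that

$$
D_j(H+1)^{-1}=\langle v_j|,\qquad v_j=M^{-1}(D_j\phi)\,\phi-a_j .
$$

Each $v_j$ is a difference of two non-negative functions, so the cross term in its squared norm can be dropped:

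$$
\sum_j\|v_j\|^2\le\frac{4(m_R+m_L)}{\pi M^2}+\frac1\pi\le\frac3\pi .
$$

The class of potentials is invariant under dilations. Rescaling $x$ therefore gives $\sum_j\|D_j(H+\lambda)^{-1}\|^2\le3/(\pi\lambda)$ for every $\lambda>0$. Let $\mathsf P$ be the spectral measure of $H$, and define $d\mu=(E+1)^2\sum_j\langle v_j|\mathsf P(dE)|v_j\rangle$. The last inequality reads

$$
\int_0^\infty\frac{\lambda\,d\mu(E)}{(E+\lambda)^2}\le\frac3\pi\qquad(\lambda>0).\tag{16}
$$

For free motion the left side equals $1/\pi$, so no potential can increase this average by more than a factor of three.

The amplitudes are now

$$
\chi_j(t)=\int e^{-iEt}(E+1)\,\langle v_j|\mathsf P(dE)|\psi\rangle .
$$

This is a continuous function if $\psi$ is in the domain of $H$, and a tempered distribution in general. If $N<\infty$, Plancherel's theorem shows that (4) holds with square integrable $\eta_j$.

Put $f=(\sum_j|\eta_j|^2)^{1/2}$, so that $\int f^2dE=N$. Let $\nu$ and $\rho$ be the densities of the absolutely continuous parts of $\mu$ and of the energy distribution of $\psi$. Applying the Schwarz inequality on an energy interval, and shrinking the interval to a point, we obtain almost everywhere

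$$
f(E)^2\le2\pi\,\nu(E)\rho(E),\qquad\text{with}\quad\int E\rho\,dE\le\langle H\rangle .\tag{17}
$$

For a mixture one sums over its components, and (17) is unchanged.

To prove (14), we bound from both sides the quantity

$$
S=\int_0^\infty\!\!\int_0^\infty\frac{4EE'}{(E+E')^2}\,f(E)f(E')\,dE\,dE' .
$$

By (17) and the inequality of arithmetic and geometric means,

$$
f(E)f(E')\le\pi\left[\frac E{E'}\rho(E)\nu(E')+\frac{E'}E\rho(E')\nu(E)\right].
$$

The two terms contribute equally, and (16) with $\lambda=E$ gives

$$
S\le8\pi\int dE\,E\rho(E)\int\frac{E\,\nu(E')\,dE'}{(E+E')^2}\le24\,\langle H\rangle .\tag{18}
$$

The lower bound is an inequality of Nash type [16]. Suppose $\tau<\infty$. Then each $\eta_j$, extended by zero to $E<0$, has a square integrable derivative. Hence $f(0)=0$, as in [4], and $\int f'^2dE\le N\tau^2$. Let $\Lambda(y)=\max(1-y^2/\Gamma^2,0)$. For $E,E'>0$,

$$
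\Lambda(E-E')-\Lambda(E+E')\le\frac{4EE'}{(E+E')^2}.
$$

If $E+E'\le\Gamma$, the left side equals $4EE'/\Gamma^2$. Otherwise it equals $\Lambda(E-E')$, which is at most $1-(E-E')^2/(E+E')^2$. The inequality holds in both cases.

Let $F$ be the odd extension of $f$. Its autocorrelation satisfies

$$
\int F(E)F(E+y)\,dE=\|F\|^2-\tfrac12\|F(\cdot+y)-F\|^2\ge2N-N\tau^2y^2 .
$$

Consequently

$$
S\ge\frac12\iint\Lambda(E-E')F(E)F(E')\,dE\,dE'\ge N\left(\frac{4\Gamma}3-\frac{2\Gamma^3\tau^2}{15}\right).
$$

Taking $\Gamma\tau=\sqrt{10/3}$ and using (18), we find $\tau\langle H\rangle\ge N\sqrt{10/3}\,/27>N/15$. This proves (14).

For (15) we use a convolution argument like the one Pocovnicu used for scalar Hardy functions [17]. The Plancherel and Minkowski inequalities give $\int\Pi^2dt\le\|f*f\|^2/(2\pi)$. By symmetry,

$$
(f*f)(y)=\frac2y\int_0^yEf(E)f(y-E)\,dE .
$$

Then (17) and the Schwarz inequality yield

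$$
(f*f)(y)^2\le8\pi\int_0^y\frac{E\,\nu(E)}{y^2}\,dE\ \int_0^yE\rho(E)f(y-E)^2\,dE .
$$

For $E\le y$ we have $E/y^2\le4y/(E+y)^2$, so by (16) the first integral is at most $12/\pi$. Integration over $y$ gives $\|f*f\|^2\le96N\langle H\rangle$, which proves (15).

A resonant cavity shows how far (14) could be improved.

*For every $N>0$ there are a non-negative potential and a state with mean number of crossings $N$ such that*

$$
\tau\langle H\rangle<0.84\,N\hbar .\tag{19}
$$

Place a wall at $x=-\pi/2$, and take

$$
V=\gamma\,\delta(x-\pi/2)+\gamma'\delta(x-\pi/2-d).
$$

Let $\varphi_k$ be the stationary solution of energy $k^2$ that equals $\sin k(x+\pi/2)$ inside the cavity, and put $Z=\varphi_k+i\varphi_k'/k$. Free propagation over a distance $y$ multiplies $Z$ by $e^{-iky}$. A barrier of strength $\gamma$ adds $i(\gamma/k)\,\mathrm{Re}Z$.

Just beyond the first barrier,

$$
Z=\sin k\pi+i\left[\cos k\pi+(\gamma/k)\sin k\pi\right].
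$$

Let $k_0$ be the zero of the imaginary part that tends to $1$ as $\gamma\to\infty$, and write $k=k_0+\xi/(\pi\gamma^2)$. Then $\gamma Z\to1-i\xi$, together with its $\xi$ derivative, uniformly for bounded $\xi$.

Fix $\omega>0$, $\vartheta$ and $\gamma'$, and choose $d=\pi\gamma^2\omega/2+O(1)$ with $k_0d=\vartheta$ modulo $2\pi$. Just before the second barrier, $\gamma Z\to Y=(1-i\xi)e^{-i\vartheta-i\omega\xi/2}$. Beyond it,

$$
\gamma^2|Z|^2\to W(\xi)=A|Y|^2+\mathrm{Re}\left[(\gamma'^2/2-i\gamma')Y^2\right],
$$

where $A=1+\gamma'^2/2$ and $|\gamma'^2/2-i\gamma'|=\sqrt{A^2-1}$.

Outside the cavity, $Z$ and its $\xi$ derivative at the two barriers are $O(1/\gamma)$. Integration by parts shows that the integrals of $x^{-3/2}e^{-ikx}$ and $(x-x_b)x^{-3/2}e^{-ikx}$, taken over the exterior interval starting at a barrier $x_b$, are uniformly bounded. The exterior therefore contributes $O(1/\gamma)$ to $D_R\varphi_k$ and to its $\xi$ derivative. Hence $\partial_\xi D_j\varphi_k\to0$, and both $D_j\varphi_k$ tend to

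$$
b=\frac1{\sqrt\pi}\int_0^{\pi/2}\frac{\sin x}{\sqrt x}\,dx>0.6197 .
$$

The numerical bound follows from the first four terms of the alternating sine series.

Take $\psi\propto\int c(\xi)\varphi_k\,dk$, with $c$ real, smooth, compactly supported, and $\int c^2d\xi=1$. We have $\langle\varphi_k|\varphi_{k'}\rangle=\frac\pi2|Z|^2\delta(k-k')$, with $Z$ evaluated beyond both barriers. As $\gamma\to\infty$ it follows that

$$
\langle H\rangle\to1,\qquad \frac N{\gamma^2}\to\frac{4b^2}{\overline W},\qquad\frac\tau{\gamma^2}\to\frac\pi2\|c'\|,\qquad \overline W=\int c^2W\,d\xi .
$$

Now remove the cutoff on $c$, letting $c^2$ approach a centered Gaussian of variance $\sigma^2$. Then $\|c'\|=1/(2\sigma)$, the average of $|Y|^2$ is $1+\sigma^2$, and the average of $Y^2$ has modulus

$$
B=e^{-\omega^2\sigma^2/2}\left|\sigma^2-(1-\omega\sigma^2)^2\right| .
$$

Minimizing over $\vartheta$ and $\gamma'$ gives

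$$
\overline W=\min_{A\ge1}\left[A(1+\sigma^2)-\sqrt{A^2-1}\,B\right]=\sqrt{(1+\sigma^2)^2-B^2}.
$$

With $\omega=2/(3\sigma^2)$ and $\sigma\to\infty$, we have $B=\sigma^2-\frac13+o(1)$, so $\overline W/\sigma\to\sqrt{8/3}$. Thus

$$
\frac{\tau\langle H\rangle}N\to\frac{\pi\overline W}{16\,b^2\sigma}\to\frac{\pi}{4\sqrt6\,b^2}<0.84 .
$$

Since $N$ grows as $\gamma^2$, this proves (19) for arbitrarily large $N$.

To reach any smaller $N$, add two identical closed boxes behind the wall. Their ground level is doubly degenerate, so it contains a normalized state $\psi_0$ with $D_L\psi_0=0$. Also $D_R\psi_0=0$, since $\psi_0$ vanishes for $x\ge0$. The state $\sqrt q\,\psi+\sqrt{1-q}\,\psi_0$ has the same $\tau$ as $\psi$, and its crossing number is $qN$. Its energy tends to $q\langle H\rangle$ as the boxes are made long. This proves (19) for every $N$.

The best constant in (14) therefore lies between $1/15$ and $0.84$; we have not determined its value. At $N=1$, the example shows that neither (2) nor the relation $\tau>\hbar/\langle H\rangle$ of [3] extends to arbitrary potentials. The tail law (8) does not extend either, because these distributions approach a Gaussian while $\tau\langle H\rangle$ stays bounded. The limitation proposed by Aharonov et al. nevertheless holds for the crossing-state distribution in every potential considered here, in the form (14): the time spread is at least a fixed multiple of $\hbar/\langle H\rangle$ per crossing.
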